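\documentclass[a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb}
\usepackage{enumitem}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{define}[thm]{Definition}
\newtheorem{notate}[thm]{Notation}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Ss}{\mathrm{Set}_{\Delta}^{\mathrm{sc}}}
\newcommand{\Csc}{\mathfrak{C}^{\mathrm{sc}}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\hgr}{\mathbin{\hat\otimes}}
\newcommand{\Del}{\Delta}
\newcommand{\Lam}{\Lambda}
\setlist[enumerate]{leftmargin=*}

\title{Gray tensor products of \((\infty,2)\)-categories via the cylinder}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{18N65, 18N40, 55U10}

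\begin{document}

\begin{abstract}
We give a short proof of the theorem of Gagna, Harpaz and Lanari that the Gray tensor product of scaled simplicial sets is a left Quillen bifunctor for the bicategorical model structure. The product is associative and each simplex is a retract of a Gray cube, so the theorem reduces to a statement about tensoring with \(\Del^1\) on one side. The only horns that have to be filled then lie in a prism, and they are filled in three explicit steps.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

The Gray tensor product of \(2\)-categories is the monoidal structure whose mapping objects record lax and oplax natural transformations. For \((\infty,2)\)-categories, Gagna, Harpaz and Lanari~\cite{GHL} found a very economical model for it in Lurie's scaled simplicial sets: one takes the cartesian product and keeps only some of its thin triangles. Their main result \cite[Theorem~2.14]{GHL} is that this operation is a left Quillen bifunctor.

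The core of their proof is a filtration of \(\Del^m\times\Del^n\), for all \(m\) and \(n\), adapted from Lurie's treatment of the cartesian product \cite[Proposition~3.1.8]{Lurie}. One selects a family of simplices, orders it, and locates all their faces; this is needed for two kinds of horns and in each of the two variables. The proof also uses a comparison of three scalings of the product, a study of invertible edges, the Cisinski--Olschok description of the model structure, and its cartesian closedness.

In this paper we prove the same theorem without that filtration. Call \(K\) \emph{good} if \(-\otimes K\) preserves bicategorical equivalences. Good objects are closed under retracts and, by associativity, under Gray products. The simplex \(\Del^n_\flat\) is a retract of \(\Del^{n-1}_\flat\otimes\Del^1\). So all simplices are good as soon as \(\Del^1\) is, and the goodness of \(\Del^1\) comes down to filling a prism, which we do for both kinds of horns at once. Associativity also takes care of homotopy equivalences, and passing to opposites takes care of the second variable. Apart from general facts on model categories, we quote only Theorem~\ref{t:model}, which sets up the model structure and is also the starting point of~\cite{GHL}. Our method does not recover the finer statement \cite[Proposition~2.16]{GHL} that certain pushout-products are scaled anodyne, and it does not need it.

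Related theorems are known in other models: see Verity~\cite{Verity} and Ozornova--Rovelli--Verity~\cite{ORV} for complicial sets, and Maehara~\cite{Maehara} for \(2\)-quasi-categories. The idea of controlling the Gray product through retracts of cubes goes back to Campbell and Maehara, and was developed by Campion~\cite{Cubes,Campion} and Campion--Maehara~\cite{CM}; see also the recent construction of Keidar--Neuhauser~\cite{KN}. These works construct monoidal structures on \(\infty\)-categories of higher categories, and do not reprove the theorem for scaled simplicial sets. The map from a cylinder to a cone that we use is classical, and simplices are treated as quotients of cubes in~\cite{DKM}, among other places. What is added here is the use of this retraction to remove the general filtration from the proof. The associativity of the product is due to~\cite{GHL}, and the auxiliary simplices in Lemmas~\ref{l:scaling} and~\ref{l:J} are taken from \cite[Lemma~2.9 and Proposition~2.12]{GHL}. We prove everything we need about them.

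In \S\ref{sec:prelim} we recall the bicategorical model structure. The Gray product and its formal properties occupy \S\ref{sec:gray}, two lemmas on its thin triangles are proved in \S\ref{sec:thin}, and the theorem is proved in \S\ref{sec:quillen}.

\section{Preliminaries}\label{sec:prelim}

\begin{notate}
A simplex in the nerve of a poset is written as its list of vertices. If \(\sigma\) is an \(n\)-simplex of a simplicial set and \(0\le i_0\le\dots\le i_k\le n\), then \(\sigma(i_0\dots i_k)\) is the corresponding \(k\)-simplex. A triangle is \emph{left degenerate} if it is \(a(001)\) for some edge \(a\), and \emph{right degenerate} if it is \(a(011)\) for some edge \(a\). A constant triangle is both.
\end{notate}

\subsection{Scaled simplicial sets}

A \emph{scaled simplicial set} is a simplicial set with a set of \emph{thin} triangles that includes the degenerate ones. With the maps preserving thinness, these form a locally presentable category \(\Ss\). Colimits are computed on underlying simplicial sets, the thin triangles being the images of thin triangles. In \(X_\flat\) only the degenerate triangles are thin, and in \(X_\sharp\) all triangles are. We omit the subscript for \(\Del^0\), \(\Del^1\) and \(\partial\Del^1\), and when describing a scaling we leave out the degenerate triangles.

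A class of maps is \emph{weakly saturated} if it is closed under pushouts, transfinite compositions and retracts. The monomorphisms are the weakly saturated class generated by \(\partial\Del^n_\flat\to\Del^n_\flat\), for \(n\ge0\), and \(\Del^2_\flat\to\Del^2_\sharp\).

\begin{define}[{\cite[Definition~3.1.3]{Lurie}}]\label{d:anodyne}
The set \(\bS\) consists of the following maps. In (A1) and (A3) the source has the scaling induced from the target.
\begin{enumerate}[label=(A\arabic*)]
\item The inclusions \(\Lam^m_i\to\Del^m\) for \(0<i<m\), with thin triangle \((i-1,i,i+1)\).
\item The map \((\Del^4,T)\to(\Del^4,T\cup\{014,034\})\), where
\[T=\{024,\ 123,\ 013,\ 134,\ 012\}.\]
\item The inclusions \(\Lam^m_0\amalg_{\Del^{\{0,1\}}}\Del^0\to\Del^m\amalg_{\Del^{\{0,1\}}}\Del^0\) for \(m\ge3\), with thin triangle \((0,1,m)\).
\end{enumerate}
The weakly saturated class generated by \(\bS\) is that of \emph{scaled anodyne} maps.
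\end{define}

Every map in \(\bS\) is bijective on vertices.

\begin{rem}[{\cite[Remark~3.1.4]{Lurie}}]\label{r:three}
Let \(\theta\) be a \(3\)-simplex such that \(\theta(012)\) and \(\theta(123)\) are thin. If \(\theta(023)\) is thin, then declaring \(\theta(013)\) thin is a pushout of (A2), along \(\theta(01223)\). If \(\theta(013)\) is thin, then declaring \(\theta(023)\) thin is a pushout of (A2), along \(\theta(01123)\).
\end{rem}

\subsection{The bicategorical model structure}

Let \(\Csc(X)\) be the usual rigidification \(\mathfrak C(X)\), enriched in marked simplicial sets by marking the edges generated under composition by the thin triangles of \(X\). A map is a \emph{bicategorical equivalence} if \(\Csc\) sends it to a Dwyer--Kan equivalence \cite[Definition~3.5.6]{Lurie}.

\begin{thm}[{\cite[Proposition~3.1.13, Theorem~4.2.7]{Lurie}, \cite[Theorem~5.1]{Equivalence}}]\label{t:model}
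The monomorphisms and the bicategorical equivalences are the cofibrations and the weak equivalences of a model structure on \(\Ss\). Scaled anodyne maps are trivial cofibrations. An object is fibrant if and only if it has the extension property with respect to \(\bS\); such objects are called \(\infty\)-bicategories.
\end{thm}

\begin{rem}\label{r:op}
Reversing the order of vertices gives a natural isomorphism \(\mathfrak C(X^\op)\cong\mathfrak C(X)^\op\), and it respects the markings. Hence \(X\mapsto X^\op\) preserves weak equivalences and trivial cofibrations.
\end{rem}

\section{Gray products and the Gray cylinder}

\subsection{The Gray product}\label{sec:gray}

\begin{define}[{\cite[Definition~2.1]{GHL}}]
The \emph{Gray product} \(X\otimes Y\) has underlying simplicial set \(X\times Y\). A triangle \((\alpha,\beta)\) is thin when \(\alpha\) and \(\beta\) are both thin and, in addition, \(\alpha\) is right degenerate or \(\beta\) is left degenerate.
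\end{define}

\begin{lemma}\label{l:formal}
The Gray product is a monoidal structure with unit \(\Del^0\), it satisfies \((X\otimes Y)^\op\cong Y^\op\otimes X^\op\), and it preserves colimits in each variable.
\end{lemma}

\begin{proof}
Only the scalings need attention. The claim about the unit is clear, and so is the one about opposites, which exchange left and right degeneracy. Write \(L\) and \(R\) for the properties of being left and right degenerate; a pair has either property exactly when both its components do. For thin \(\alpha,\beta,\gamma\), the conditions for \((\alpha,\beta,\gamma)\) to be thin in \((X\otimes Y)\otimes Z\) and in \(X\otimes(Y\otimes Z)\) both expand to
\[(R\alpha\vee L\beta)\wedge(R\alpha\vee L\gamma)\wedge(R\beta\vee L\gamma).\]
Finally, let \((\alpha,\beta)\) be thin in \((\operatorname{colim}X_j)\otimes Y\). Lift \(\alpha\) to a thin triangle of some \(X_j\), choosing a right degenerate lift if \(\alpha\) is right degenerate. This lifts \((\alpha,\beta)\) to a thin triangle of \(X_j\otimes Y\). The other variable follows by taking opposites.
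\end{proof}

By the adjoint functor theorem, \(-\otimes K\) and \(K\otimes-\) have right adjoints. For monomorphisms \(f\colon A\to B\) and \(g\colon K\to L\), the pushout-product
\[f\hgr g\colon (A\otimes L)\amalg_{A\otimes K}(B\otimes K)\longrightarrow B\otimes L\]
is a monomorphism, because this holds for the underlying simplicial sets.

\begin{rem}\label{r:cancel}
The map \(f\otimes L\) is a pushout of \(f\otimes K\) followed by \(f\hgr g\). So if \(f\otimes K\) is a trivial cofibration, then \(f\otimes L\) is one if and only if \(f\hgr g\) is.
\end{rem}

\subsection{Two lemmas on thin triangles}\label{sec:thin}

\begin{lemma}\label{l:scaling}
Let \(f\colon X\to X'\) be an isomorphism on underlying simplicial sets, and let \(g\colon Y\to Y'\) be a monomorphism which is bijective on vertices. Then \(f\hgr g\) and \(g\hgr f\) are trivial cofibrations.
\end{lemma}

\begin{proof}
By Remark~\ref{r:op} it is enough to treat \(f\hgr g\), which is an isomorphism on underlying simplicial sets. Let \((\alpha,\beta)\) be thin in \(X'\otimes Y'\). If \(\alpha\) is right degenerate, this triangle is already thin in \(X\otimes Y'\). Otherwise \(\beta=b(001)\) for an edge \(b\), and we consider
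\[\theta=\bigl(\alpha(0122),\,b(0001)\bigr).\]
The face \(\theta(012)\) is thin in \(X'\otimes Y\), since \(b(0)\) is a vertex of \(Y\). The faces \(\theta(123)\) and \(\theta(023)\) are thin in \(X\otimes Y'\). The remaining face is \((\alpha,\beta)\), so \(f\hgr g\) is scaled anodyne by Remark~\ref{r:three}.
\end{proof}

Let \(J\) be the nerve of the contractible groupoid on \(\{0,1\}\), with all triangles thin. Its simplices are arbitrary words in \(0\) and \(1\).

\begin{lemma}\label{l:J}
For every \(Z\), the maps \(Z\amalg Z=\{0,1\}\otimes Z\to J\otimes Z\to Z\) exhibit \(J\otimes Z\) as a cylinder object for \(Z\).
\end{lemma}

\begin{proof}
The first map is a monomorphism. Since \(J^\op\cong J\), it remains to show that \(Z\otimes J\to Z\) is a weak equivalence for every \(Z\). Factor it through the cartesian product \(Z\times J\), whose thin triangles are the pairs of thin triangles. The projection \(Z\times J\to Z\) is a trivial fibration, because a map to \(J\) is just a function on vertices. If \((\alpha,abc)\) is thin in \(Z\times J\), consider the \(4\)-simplex
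\[\bigl(\alpha(01112),\,ababc\bigr).\]
Its faces \(012\), \(013\), \(123\) have right degenerate first component. Its faces \(024\) and \(134\) have thin first component and left degenerate second component. So these five faces are thin in \(Z\otimes J\), while the faces \(014\) and \(034\) both equal \((\alpha,abc)\). Hence \(Z\otimes J\to Z\times J\) is a pushout of copies of (A2).
\end{proof}

\subsection{The Gray product as a left Quillen bifunctor}\label{sec:quillen}

We now come to the main result.

\begin{thm}[{\cite[Theorem~2.14]{GHL}}]\label{t:main}
For the bicategorical model structure, \(\otimes\colon\Ss\times\Ss\to\Ss\) is a left Quillen bifunctor. That is, for cofibrations \(f\) and \(g\) the map \(f\hgr g\) is a cofibration, which is trivial if \(f\) or \(g\) is.
\end{thm}

Recall that \(K\) is \emph{good} if \(-\otimes K\) preserves weak equivalences. The proof consists in showing that every \(K\) is good. We first check that this can be tested on \(\bS\).

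\begin{lemma}\label{l:test}
If \(u\otimes K\) is a trivial cofibration for every \(u\in\bS\), then \(K\) is good.
\end{lemma}

\begin{proof}
The functor \(-\otimes K\) preserves colimits, so it sends scaled anodyne maps to trivial cofibrations. By Theorem~\ref{t:model}, the small object argument for \(\bS\) gives a functorial fibrant replacement by scaled anodyne maps. It is therefore enough to consider a weak equivalence \(w\) between fibrant objects. Such a map is a homotopy equivalence, and the two homotopies can be defined on the cylinders of Lemma~\ref{l:J} \cite[Corollary~1.2.6, Proposition~1.2.8]{Hovey}. Since \((J\otimes X)\otimes K=J\otimes(X\otimes K)\), tensoring them with \(K\) gives homotopies again. Thus \(w\otimes K\) is invertible in the homotopy category, and so is a weak equivalence.
\end{proof}

The next proposition contains all the horn filling in the proof.

\begin{prop}\label{p:cylinder}
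The object \(\Del^1\) is good.
\end{prop}

\begin{proof}
We show that \(u\otimes\Del^1\) is a trivial cofibration for each \(u\in\bS\). If \(u\) is (A2), then \(u\hgr(\partial\Del^1\to\Del^1)\) is a trivial cofibration by Lemma~\ref{l:scaling}. So is \(u\otimes\partial\Del^1=u\amalg u\), and Remark~\ref{r:cancel} applies.

Now let \(u\colon H\to B\) be of type (A1) or (A3), coming from \(\Lam^m_i\subseteq\Del^m\) with \(0\le i<m\). Put \(e=\max(i,1)\). The distinguished thin triangle of \(B\) is \((i-1,i,i+1)\) or \((0,1,m)\), so in both cases its first two vertices are \(e-1\) and \(e\).

On underlying simplicial sets, \(u\otimes\Del^1\) is a pushout of \(\Lam^m_i\times\Del^1\to\Del^m\times\Del^1\). We may thus name the simplices to be attached by their vertices in the prism. Write \(k=(k,0)\) and \(k'=(k,1)\); these two vertices form \emph{column} \(k\), and have \emph{heights} \(0\) and \(1\). A simplex lies outside \(\Lam^m_i\times\Del^1\) exactly when it meets every column other than \(i\). The non-degenerate ones are
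\begin{align*}
\rho_k&=(0,\dots,k-1,k',\dots,m') &&(0\le k\le m+1),\\
\tau_k&=(0,\dots,k,k',\dots,m') &&(0\le k\le m),
\end{align*}
and the faces \(\rho_k^-\), \(\tau_k^-\) obtained by deleting column \(i\). The only coincidences in this list are \(\rho_i^-=\rho_{i+1}^-=\tau_i^-\). We have \(d_k\tau_k=\rho_k\) and \(d_{k+1}\tau_k=\rho_{k+1}\), and \(e\in\{i,i+1\}\). Therefore the following steps attach each simplex in the list exactly once, each time by filling a horn.
\begin{enumerate}[label=(\arabic*)]
\item For \(k\ne e\), attach \(\rho_k\) and its face \(\rho_k^-\), using the horn at the vertex in column \(i\). Its other facets lie in \(\Lam^m_i\times\Del^1\).
\item Attach \(\tau_i\) and its face \(\rho_e\), using the horn \(\Lam^{m+1}_e\). Its other facets lie in \(\Lam^m_i\times\Del^1\) or were attached in (1).
\item For \(k\ne i\), attach \(\tau_k\) and its face \(\tau_k^-\), using the horn at the vertex in column \(i\). Its other facets are \(\rho_k\), \(\rho_{k+1}\) and simplices of \(\Lam^m_i\times\Del^1\).
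\end{enumerate}

Give every stage the scaling induced from \(B\otimes\Del^1\); on the first stage this is the scaling of \(H\otimes\Del^1\). We claim that each filling is of type (A1) or (A3).

In (1) and (3), the triangle that has to be thin lies over the distinguished triangle of \(B\). Its first two vertices are consecutive vertices of \(\rho_k\) or \(\tau_k\), in columns \(e-1\) and \(e\). They have the same height, because \(\tau_k\) changes height only within a column, and \(\rho_k\) only between columns \(k-1\) and \(k\ne e\). So the second component of the triangle is left degenerate, and the triangle is thin. If \(i=0\), the equality of heights also shows that the initial edge is degenerate in \(B\otimes\Del^1\), as (A3) requires.

In (2) the horn is inner. The triangle that has to be thin is \((i-1,i,i')\) if \(i>0\), and \((0,0',1')\) if \(i=0\). Its image in \(B\) is right degenerate, being constant in the second case, so it is thin. This proves the claim.

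It remains to see that no thin triangle is left unaccounted for by these pushouts. If \(m\ge3\), then \(H\) contains all the edges and all the thin triangles of \(B\), so every thin triangle of \(B\otimes\Del^1\) lies in \(H\otimes\Del^1\). If \(m=2\), the triangles \(\rho_0,\rho_2,\rho_3\) are made thin by the pushouts in (1), and \(\rho_1=(0,1',2')\) and \(\tau_0^-=(0,0',2')\) are not thin. This leaves \(\tau_2^-=(0,2,2')\). The other three facets of \(\tau_2=(0,1,2,2')\) are thin, so once \(\tau_2\) is attached we may declare \(\tau_2^-\) thin by Remark~\ref{r:three}. Hence \(u\otimes\Del^1\) is scaled anodyne, and Lemma~\ref{l:test} concludes the proof.
\end{proof}

\begin{cor}\label{c:simplex}
The object \(\Del^n_\flat\) is good for every \(n\ge0\).
\end{cor}

\begin{proof}
The unit \(\Del^0\) is good, and good objects are closed under Gray products and retracts. By Proposition~\ref{p:cylinder} and induction, it is enough to exhibit \(\Del^n_\flat\) as a retract of \(\Del^{n-1}_\flat\otimes\Del^1\) for \(n\ge1\). Define order-preserving maps \(s\colon[n]\to[n-1]\times[1]\) and \(r\colon[n-1]\times[1]\to[n]\) by
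\[s(0)=(0,0),\quad s(j+1)=(j,1),\qquad r(j,0)=0,\quad r(j,1)=j+1.\]
Then \(rs\) is the identity, and \(s\) preserves thin triangles since those of \(\Del^n_\flat\) are degenerate. Let \((\alpha,\beta)\) be thin in \(\Del^{n-1}_\flat\otimes\Del^1\); we show that \(r\) identifies two of its vertices. If \(\beta\) is \(000\) or \(001\), the first two vertices go to \(0\). If \(\beta=111\), we use that \(\alpha\) is degenerate. If \(\beta=011\), then \(\alpha\) must be right degenerate, and the last two vertices agree.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
Fix \(u\in\bS\). The monomorphisms \(g\) for which \(u\hgr g\) is a trivial cofibration form a weakly saturated class \(\mathcal M\). It contains \(\Del^2_\flat\to\Del^2_\sharp\) by Lemma~\ref{l:scaling}. Suppose that it contains \(\partial\Del^k_\flat\to\Del^k_\flat\) for all \(k<n\). Then it contains \(\emptyset\to\partial\Del^n_\flat\), which means that \(u\otimes\partial\Del^n_\flat\) is a trivial cofibration. So is \(u\otimes\Del^n_\flat\), by Corollary~\ref{c:simplex}. Remark~\ref{r:cancel} now shows that \(\partial\Del^n_\flat\to\Del^n_\flat\) is in \(\mathcal M\). Thus \(\mathcal M\) contains all monomorphisms, and in particular \(\emptyset\to K\) for every \(K\). By Lemma~\ref{l:test}, every \(K\) is good.

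Let \(f\) and \(g\colon K\to L\) be cofibrations. We have seen that \(f\hgr g\) is a cofibration. If \(f\) is trivial, then so are \(f\otimes K\) and \(f\otimes L\), and hence so is \(f\hgr g\) by Remark~\ref{r:cancel}. If \(g\) is trivial, apply this to \((f\hgr g)^\op\cong g^\op\hgr f^\op\) and use Remark~\ref{r:op}.
\end{proof}

Since the unit is cofibrant, the consequences drawn in~\cite{GHL} follow at once.

\begin{cor}
With the Gray product, \(\Ss\) is a monoidal model category. In particular, the right adjoints of \(-\otimes K\) and \(K\otimes-\) send \(\infty\)-bicategories to \(\infty\)-bicategories.
\end{cor}

\begin{thebibliography}{99}

\bibitem{Cubes} T.~Campion, \emph{Cubes are dense in \((\infty,\infty)\)-categories}, arXiv:2209.09376.

\bibitem{Campion} T.~Campion, \emph{The Gray tensor product of \((\infty,n)\)-categories}, arXiv:2311.00205.

\bibitem{CM} T.~Campion and Y.~Maehara, \emph{A model-independent Gray tensor product for \((\infty,2)\)-categories}, arXiv:2304.05965.

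\bibitem{DKM} B.~Doherty, K.~Kapulkin and Y.~Maehara, \emph{Equivalence of cubical and simplicial approaches to \((\infty,n)\)-categories}, arXiv:2106.09428.

\bibitem{GHL} A.~Gagna, Y.~Harpaz and E.~Lanari, \emph{Gray tensor products and lax functors of \((\infty,2)\)-categories}, Adv. Math. \textbf{391} (2021), 107986. Numbering as in arXiv:2006.14495.

\bibitem{Equivalence} A.~Gagna, Y.~Harpaz and E.~Lanari, \emph{On the equivalence of all models for \((\infty,2)\)-categories}, J. Lond. Math. Soc. \textbf{106} (2022), 1920--1982; arXiv:1911.01905.

\bibitem{Hovey} M.~Hovey, \emph{Model categories}, Math. Surveys Monogr. 63, Amer. Math. Soc., 1999.

\bibitem{KN} S.~Keidar and L.~Neuhauser, \emph{The Gray product of \((\infty,n)\)-categories via lax grids}, arXiv:2606.27574.

\bibitem{Lurie} J.~Lurie, \emph{\((\infty,2)\)-categories and the Goodwillie calculus I}, arXiv:0905.0462.

\bibitem{Maehara} Y.~Maehara, \emph{The Gray tensor product for \(2\)-quasi-categories}, Adv. Math. \textbf{377} (2021), 107461.

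\bibitem{ORV} V.~Ozornova, M.~Rovelli and D.~Verity, \emph{Gray tensor product and saturated \(N\)-complicial sets}, High. Struct. \textbf{7} (2023), no.~1, 1--21.

\bibitem{Verity} D.~Verity, \emph{Weak complicial sets I. Basic homotopy theory}, Adv. Math. \textbf{219} (2008), 1081--1149.

\end{thebibliography}

\end{document}
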